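\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{definition}[theorem]{\bf Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Fixed point sets and the pseudo-arc]{Fixed point sets, balanced relations, and the pseudo-arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nonempty closed subset of the pseudo-arc is the fixed point set of a homeomorphism with no other periodic points. In particular, the pseudo-arc has the complete invariance property. The same holds for the pseudo-circle and for all pseudo-solenoids.
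\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fixed point sets}

All spaces in this paper are metric and all maps are continuous. For $f\colon X\to X$, let $\Fix(f)$ be the set of fixed points of $f$, and let $\Per(f)=\bigcup_{k\geq 1}\Fix(f^k)$. Following Ward \cite{W}, we say that $X$ has the \emph{complete invariance property} if every nonempty closed subset of $X$ equals $\Fix(f)$ for some map $f\colon X\to X$.

Closed Euclidean balls have this property \cite{R}. One proves this by pushing each point along an arc, by an amount that depends on its distance from the given set. It is much more restrictive to ask that $f$ be a homeomorphism. Already on $[0,1]$, no homeomorphism has $\{0,1/2\}$ as its fixed point set.

\subsection{The pseudo-arc}

By a \emph{continuum} we mean a nonempty compact connected space. A continuum is \emph{hereditarily indecomposable} if, of any two intersecting subcontinua, one contains the other. It is \emph{chainable} if it has arbitrarily fine finite open covers whose nerves are linear graphs. By Bing \cite{B}, up to homeomorphism exactly one nondegenerate continuum has both properties. This is the \emph{pseudo-arc} $P$.

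There are no arcs in $P$ along which points could be pushed. Whether $P$ has the complete invariance property is a problem that goes back to the work of Martin and Nadler \cite{MN}, and it is posed by Lewis in \cite{L2}. The partial results that we know of concern special sets; see the discussion in \cite{L2}.
\begin{itemize}
\item Every two-point subset of $P$ is the fixed point set of a map (Martin and Nadler \cite{MN}).
\item Every subcontinuum of $P$ is a retract (Cornette \cite{C}), and it is the fixed point set of a periodic homeomorphism (Toledo).
\item Some homeomorphisms other than the identity have fixed point sets with nonempty interior (Lewis \cite{L1}).
\end{itemize}

\subsection{Homeomorphisms as relations}

Our method comes from Kwiatkowska's work \cite{K} on the generic involution of the projective Fra\"{i}ss\'{e} limit that Irwin and Solecki \cite{IS} associated with $P$. She replaces an involution by the connected surjective relations that it induces on finite linear graphs. She then refines these relations by finding paths on a chessboard that start at a prescribed place, namely at the fixed point. The use of the Steinhaus chessboard theorem for amalgamation is attributed in \cite{K} to Solecki. Relations were used later by Bice and Malicki \cite{BM} and by Po\'{o}r and Solecki \cite{PS} to study conjugacy in the homeomorphism group of $P$.

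Involutions cannot solve our problem, since by Smith theory their fixed point sets in $P$ are connected. We give up the symmetry of the relation and keep a weaker condition: both coordinates should sweep out the same range along each continuum that meets the prescribed set. In place of the antidiagonal of \cite{K} we use two tracks, one on each side of the diagonal. Since the closed set is arbitrary, we work in the continuum itself and not in the Fra\"{i}ss\'{e} limit.

\subsection{Results}

We answer the question above affirmatively, and we do so with homeomorphisms.

\begin{theorem}\label{main}
For every nonempty closed $F\subseteq P$ there is a homeomorphism $h$ of $P$ such that $\Fix(h)=\Per(h)=F$.
\end{theorem}

Every nondegenerate subcontinuum of $P$ is a pseudo-arc, so this is a special case of the next statement.

\begin{theorem}\label{general}
Let $X$ be a continuum and let $F\subseteq X$ be nonempty and closed. Suppose that every nondegenerate continuum contained in $X\setminus F$ is a pseudo-arc. Then there is a homeomorphism $h$ of $X$ such that $\Fix(h)=\Per(h)=F$.
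\end{theorem}

The hypothesis holds for every $F$ when $X$ is the pseudo-circle or any pseudo-solenoid, because all nondegenerate proper subcontinua of these spaces are pseudo-arcs.

Theorem \ref{general} follows from a genericity result. For a compact space $Y$ and a closed $F\subseteq Y$, let $H(Y,F)$ be the group of homeomorphisms $h$ of $Y$ such that
\[
h(K)=K \quad\text{for every continuum } K\subseteq Y \text{ that meets } F.
\]
With the topology of uniform convergence, this is a closed subgroup of the homeomorphism group of $Y$, so it is Polish. Its elements fix $F$ pointwise.

\begin{theorem}\label{generic}
Let $Y$ be a nonempty compact space each of whose components is a point or a pseudo-arc. Let $F\subseteq Y$ be a closed set that meets every component of $Y$. Then
\[
\{h\in H(Y,F)\colon \Per(h)=F\}
\]
is a dense $G_\delta$ subset of $H(Y,F)$.
\end{theorem}

In Section 2 we reduce these theorems to a proposition about maps of the interval. That proposition is proved in Section 3. Appendix A contains a proof of a known lifting property of hereditarily indecomposable spaces, in the form that we need.

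\section{Balanced relations and generic elements of $H(Y,F)$}

We write $I=[0,1]$, $\|\cdot\|$ for the supremum norm, and $d_H$ for the Hausdorff distance. Composition is denoted by juxtaposition. Intervals are compact and may be degenerate.

A map $r$ from a compact space to $\R$ is a \emph{$\theta$-map} if all its fibers have diameter less than $\theta$. In that case there is $\lambda>0$ such that $|r(y)-r(y')|\leq\lambda$ implies $\dist(y,y')<\theta$. In particular, the $\theta$-maps form an open set.

We also use the boundary bumping theorem \cite[Chapter V]{N}: every component of a proper closed subset of a continuum meets the boundary of that subset.

\begin{proof}[Proof that Theorem \ref{generic} implies Theorem \ref{general}]
We may assume that $F\neq X$. Put
\[
F_j=\{x\colon \dist(x,F)\leq 1/j\},\qquad Y_j=\{x\colon \dist(x,F)\geq 1/j\},\qquad B_j=F_j\cap Y_j,
\]
for those $j$ for which $Y_j\neq\emptyset$. By boundary bumping, the pair $(Y_j,B_j)$ satisfies the hypotheses of Theorem \ref{generic}.

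Restriction to $Y_j$ is an isomorphism of topological groups from $H(X,F_j)$ onto $H(Y_j,B_j)$. To see that it is onto, extend $g\in H(Y_j,B_j)$ by the identity on $F_j$, and let $K$ be a continuum that meets $F_j$. Each component of $K\cap Y_j$ meets $B_j$. This is clear if $K\subseteq Y_j$, and otherwise it follows from boundary bumping in $K$. Thus $g$ preserves each of these components and fixes the rest of $K$.

The groups $H(X,F_j)$ increase with $j$. Let $H$ be the closure of their union. It is a Polish group that fixes $F$ pointwise. For all $j$ and $k\geq1$ the set
\[
O_{j,k}=\{h\in H\colon \Fix(h^k)\cap Y_j=\emptyset\}
\]
is open in $H$. If $i>j$, then $Y_j\subseteq Y_i\setminus B_i$, so by Theorem \ref{generic} the set $O_{j,k}$ contains a dense subset of $H(X,F_i)$. Hence $O_{j,k}$ is dense in $H$. By the Baire category theorem some $h$ lies in all the sets $O_{j,k}$, and then $\Fix(h)=\Per(h)=F$.
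\end{proof}

From now on, $Y$ and $F$ are as in Theorem \ref{generic}.

\begin{definition}
Let $p,q\colon Y\to\R$ be maps and let $\delta>0$. The pair $(p,q)$ is \emph{$\delta$-balanced over $F$} if
\[
d_H(p(K),q(K))<\delta\quad\text{for every continuum } K\subseteq Y \text{ that meets } F.
\]
In this case we call the closed set
\[
R(p,q,\delta)=\{(x,y)\in Y^2\colon |q(x)-p(y)|\leq 8\delta\}
\]
a \emph{balanced relation}. Pairs of maps on an interval that are $\delta$-balanced over a closed subset of that interval are defined in the same way.
\end{definition}

The inverse of a balanced relation is balanced, since $R(p,q,\delta)^{-1}=R(q,p,\delta)$. We write $R[x]=\{y\colon (x,y)\in R\}$.

A \emph{cycle of length $k\geq1$} in a relation $R$ is a sequence $x_0,x_1,\ldots,x_k=x_0$ with $(x_i,x_{i+1})\in R$ for all $i<k$. We say that $R$ is \emph{$n$-acyclic on $C$} if no cycle of length at most $n$ contains a point of $C$. This property passes to subrelations and to inverses.

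\begin{proposition}\label{refine}
Let $R$ be a balanced relation, let $C\subseteq Y\setminus F$ be compact, and let $n\geq 1$ and $\theta>0$. Then there is a balanced relation $R'\subseteq R$ that is $n$-acyclic on $C$ and such that every set $R'[x]$ has diameter at most $\theta$.
\end{proposition}

\begin{proof}[Proof that Proposition \ref{refine} implies Theorem \ref{generic}]
Let $C_j=\{x\in Y\colon \dist(x,F)\geq 1/j\}$. The set in Theorem \ref{generic} is the intersection of the open sets $\{h\colon \Fix(h^k)\cap C_j=\emptyset\}$. So we only have to show that it is dense.

\smallskip
\noindent{\bf Claim.} Every balanced relation $R_0$ contains the graph of some $h\in H(Y,F)$ with $\Per(h)=F$.
\smallskip

Apply Proposition \ref{refine} alternately to relations and to their inverses. This gives balanced relations $R_0\supseteq R_1\supseteq R_2\supseteq\cdots$ such that, for $j\geq1$, the relation $R_j$ is $j$-acyclic on $C_j$, and all the sets $R_j[x]$ and $R_j^{-1}[x]$ have diameter at most $1/j$. Let $R_\infty=\bigcap_j R_j$.

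Let $K$ be a continuum that meets $F$, and let $x\in K$. Since $R_j$ is balanced, the compact set $R_j[x]\cap K$ is nonempty. Therefore $R_\infty[x]$ consists of exactly one point, and that point is in $K$. The same is true of $R_\infty^{-1}[x]$.

Every point of $Y$ lies in such a $K$, namely in its component. Thus the closed set $R_\infty$ is the graph of a bijection $h$. By compactness $h$ is a homeomorphism, and $h(K)=K$ for all $K$ as above. A periodic orbit of $h$ is a cycle in every $R_j$, so it misses $C_j$ for all large $j$. This proves the Claim.

Now let $g\in H(Y,F)$ and $\theta>0$. There is a $\theta$-map $p\colon Y\to I$, for instance by Lemma \ref{chain} below. Choose $\delta>0$ such that $|p(y)-p(y')|\leq 8\delta$ implies $\dist(y,y')<\theta$. The pair $(p,pg)$ is $\delta$-balanced over $F$. Let $h$ be given by the Claim for $R(p,pg,\delta)$. Then $\|pg-ph\|\leq 8\delta$, so $h$ is within $\theta$ of $g$.
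\end{proof}

To prove Proposition \ref{refine}, we move the problem to the interval.

\begin{definition}
A \emph{marking} is a finite union $Z\subseteq I$ of intervals such that $0,1\in Z$. The components of $I\setminus Z$ are the \emph{gaps} of $Z$. A \emph{$Z$-map} is a map $I\to I$ that is the identity on $Z$ and sends the closure of each gap into itself.
\end{definition}

We need two lemmas and one proposition.

\begin{lemma}\label{chain}
Let $(p,q)$ be $\delta$-balanced over $F$, let $C\subseteq Y\setminus F$ be compact, and let $\theta>0$. Then there are a $\theta$-map $r_0\colon Y\to I$, a marking $Z$, and maps $u,v\colon I\to\R$ such that:
\begin{enumerate}
\item $r_0(F)\subseteq Z$ and $r_0(C)\cap Z=\emptyset$;
\item $\|ur_0-p\|<\delta$ and $\|vr_0-q\|<\delta$;
\item $(u,v)$ is $\delta$-balanced over $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta>0$. Each component of $Y$ is covered by a chain of open subsets of $Y$ of diameter less than $\eta$, and the union of this chain contains a clopen neighborhood of the component. So $Y$ can be partitioned into finitely many clopen sets, each covered by such a chain. Intersect each chain with its clopen set and discard empty sets. We get a finite open cover $\{U_i\}$ of mesh less than $\eta$ whose nerve $L$ is a disjoint union of arcs and points.

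Let $r_0\colon Y\to L$ be the map given by a partition of unity subordinate to this cover. Pick $x_i\in U_i$. Define $u,v\colon L\to\R$ by $u(i)=p(x_i)$ and $v(i)=q(x_i)$ on vertices, and linearly on edges. Let $Z_0\subseteq L$ be the union of the closed stars of those vertices $i$ for which $U_i$ meets $F$. Then $r_0(F)\subseteq Z_0$. Every nonempty clopen subset of $Y$ meets $F$, so $Z_0$ meets every component of $L$. If $\eta$ is small, then the fibers of $r_0$ have diameter less than $\theta$, the set $r_0(C)$ misses $Z_0$, and (2) holds.

We claim that, if $\eta$ is small, then $d_H(u(A),v(A))<\delta$ for every interval $A\subseteq L$ that meets $Z_0$. Otherwise there are counterexamples $A$ along a sequence of covers with $\eta\to0$. For each of them, let $E$ consist of the points $x_i$, where $i$ is a vertex of the smallest subcomplex that contains $A$. Any two points of $E$ are joined by a $2\eta$-chain in $E$, and $E$ has a point within $2\eta$ of $F$. So, along a subsequence, the sets $E$ converge to a continuum $K$ that meets $F$. By the uniform continuity of $p$ and $q$, we have $u(A)\to p(K)$ and $v(A)\to q(K)$. Hence $d_H(p(K),q(K))\geq\delta$, a contradiction.

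Fix a small $\eta$ and identify $L$ with a union of disjoint intervals in $(0,1)$. Prolong each of them slightly at both ends, keeping them disjoint and inside $(0,1)$, and call the union $L'$. Choose a retraction $\pi\colon L'\to L$ that sends all endpoints of components of $L'$ into $Z_0$. Extend $u,v$ to $L'$ as $u\pi,v\pi$. Then extend them to $I$, linearly between consecutive components of $L'$ and by constants on the two outer pieces. Put $Z=Z_0\cup\overline{I\setminus L'}$. This is a marking, and (1) and (2) hold.

On $\overline{I\setminus L'}$ we have $|u-v|<\delta$. An interval that meets $Z$ is a finite union of intervals, each of which either lies in $\overline{I\setminus L'}$, or lies in $L'$ and is mapped by $\pi$ onto an interval that meets $Z_0$. This gives (3).
\end{proof}

The next lemma is the only place where hereditary indecomposability is used. It is essentially due to Krasinkiewicz and Minc \cite{KM} and to Oversteegen and Tymchatyn \cite{OT}. We prove it in Appendix A.

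\begin{lemma}\label{fold}
Let $Z$ be a marking and let $\alpha$ be a $Z$-map. For every map $r\colon Y\to I$ and every $\epsilon>0$ there is a map $r'\colon Y\to I$ such that $\|\alpha r'-r\|<\epsilon$ and $r'=r$ on $r^{-1}(Z)$.
\end{lemma}

The following proposition is the combinatorial core of the paper.

\begin{proposition}\label{tracks}
Let $Z$ be a marking and let $u,v\colon I\to\R$ be $\delta$-balanced over $Z$. Let $D\subseteq I\setminus Z$ be compact and let $n\geq1$. Then there are a $Z$-map $\gamma$ and a compact relation $S\subseteq I^2$ such that:
\begin{enumerate}
\item $|u\gamma(a)-v\gamma(b)|<4\delta$ for all $(a,b)\in S$;
\item $S$ is $n$-acyclic on $\gamma^{-1}(D)$;
\item for every $\epsilon>0$ there are $Z$-maps $\alpha,\beta$ such that $(\alpha,\beta)$ is $\epsilon$-balanced over $Z$ and $(\alpha(t),\beta(t))\in S$ for all $t\in I$.
\end{enumerate}
\end{proposition}

It is important that $\gamma$ and $S$ do not depend on $\epsilon$.

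\begin{proof}[Proof that Proposition \ref{tracks} implies Proposition \ref{refine}]
Write $R=R(p,q,\delta)$, where $(p,q)$ is $\delta$-balanced over $F$. Take $r_0,Z,u,v$ from Lemma \ref{chain}. Let $D\subseteq I\setminus Z$ be a compact neighborhood of $r_0(C)$, and take $\gamma$ and $S$ from Proposition \ref{tracks}.

By Lemma \ref{fold} there is $r\colon Y\to I$ with $r(F)\subseteq Z$ and with $\gamma r$ as close to $r_0$ as we wish. We take it so close that $\gamma r$, and hence $r$, is a $\theta$-map, and that
\[
r(C)\subseteq\gamma^{-1}(D),\qquad \|u\gamma r-p\|<\delta,\qquad \|v\gamma r-q\|<\delta.
\]

Choose $\epsilon>0$ so small that:
\begin{enumerate}
\item[(a)] if $|a-b|\leq 8\epsilon$, then $|u\gamma(a)-u\gamma(b)|<\delta$ and $|v\gamma(a)-v\gamma(b)|<\delta$;
\item[(b)] if $|r(y)-r(y')|\leq 16\epsilon$, then $\dist(y,y')<\theta$;
\item[(c)] the closed $8\epsilon$-neighborhood $\widetilde S$ of $S$, in the maximum metric on $I^2$, is $n$-acyclic on $\gamma^{-1}(D)$.
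\end{enumerate}
Condition (c) can be met because otherwise, as $\epsilon\to0$, a limit of offending cycles would contradict Proposition \ref{tracks}(2).

Take $\alpha,\beta$ from Proposition \ref{tracks}(3) for $\epsilon/2$. By Lemma \ref{fold} there is $r'\colon Y\to I$ with $r'(F)\subseteq Z$ and $\|\beta r'-r\|<\epsilon/2$. Put
\[
s=\alpha r'\qquad\text{and}\qquad R'=R(r,s,\epsilon).
\]

If a continuum $K$ meets $F$, then $A=r'(K)$ is an interval that meets $Z$. Hence
\[
d_H(s(K),r(K))\leq d_H(\alpha(A),\beta(A))+\|\beta r'-r\|<\epsilon,
\]
and $R'$ is balanced. By (b), the sets $R'[x]$ have diameter at most $\theta$.

By Proposition \ref{tracks}(1) and by (a),
\[
\|u\gamma s-q\|\leq\|u\gamma\alpha r'-v\gamma\beta r'\|+\|v\gamma\beta r'-v\gamma r\|+\|v\gamma r-q\|\leq 6\delta .
\]
Let $(x,y)\in R'$, that is, $|s(x)-r(y)|\leq8\epsilon$. Using (a) again, we get
\[
|q(x)-p(y)|\leq 6\delta+|u\gamma s(x)-u\gamma r(y)|+|u\gamma r(y)-p(y)|\leq 8\delta.
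\]
Therefore $R'\subseteq R$.

Finally, for $(x,y)\in R'$ the point $(r(y),r(x))$ is within $8\epsilon$ of $(\alpha r'(x),\beta r'(x))\in S$. So $r$ carries cycles of $R'$ to cycles of $\widetilde S^{-1}$. As $r(C)\subseteq\gamma^{-1}(D)$, condition (c) shows that $R'$ is $n$-acyclic on $C$.
\end{proof}

\section{Two tracks along the diagonal}

In this section we prove Proposition \ref{tracks}, which completes the proofs of our theorems.

A \emph{chessboard} is a product of two finite intervals of integers. An \emph{8-path} is a sequence of cells in which each step changes each coordinate by at most one. It is a \emph{4-path} if, in addition, each step changes only one coordinate.

\begin{theorem}[Steinhaus; see \cite{S}]\label{chess}
Color the cells of a chessboard black and white. Then there is a black 8-path from the bottom row to the top row, or there is a white 4-path from the left column to the right column.
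\end{theorem}

We first work in a single gap. Let $m,N$ be positive integers and let $u,v\colon[0,N]\to\R$ be maps such that:
\begin{enumerate}
\item[(G1)] $(u,v)$ is $\delta$-balanced over $\{0,N\}$;
\item[(G2)] if $|x-x'|\leq m$, then $|u(x)-u(x')|<\delta$ and $|v(x)-v(x')|<\delta$.
\end{enumerate}
These conditions are preserved when we exchange $u$ and $v$, and also when we compose both with $x\mapsto N-x$. Let
\[
U=\{(x,y)\in[0,N]^2\colon |u(x)-v(y)|<4\delta\}.
\]

The next lemma is an approximate form of the chessboard argument in \cite[Section 3]{K}. In part (1), the second coordinate is allowed to go a little further than the first. This is what will let us leave the diagonal.

\begin{lemma}\label{paths}
\begin{enumerate}
\item Let $c,c'$ be integers with $1\leq c\leq c'\leq\min(c+m,N)$. Then there is a path in $U\cap([0,c]\times[0,c'])$ from $(0,0)$ to a point with second coordinate $c'$. The same holds with the roles of the coordinates exchanged.
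\item There is a path in $U$ from $(0,0)$ to $(N,N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Color $(i,j)\in\{0,\ldots,c\}^2$ black if $|u(i)-v(j)|<2\delta$, and white otherwise. By (G1), the cell $(0,0)$ is black.

\smallskip
\noindent{\bf Claim.} No white 4-path starts in the left column and ends in the bottom row or in the right column.
\smallskip

Suppose that there is such a path, and let $e$ be the largest number that occurs as a coordinate on it. If $e$ occurs as a first coordinate, then the first coordinates along the path take all values in $\{0,\ldots,e\}$. If it does not, then the path cannot end in the right column. So it ends in the bottom row, and the second coordinates take all values in $\{0,\ldots,e\}$. The two cases are symmetric from here on, and we treat the first.

By (G1) and (G2), the maxima of $u$ and $v$ on $\{0,\ldots,e\}$ differ by less than $2\delta$, and so do the minima. Take a cell $(i,j)$ of the path at which $u(i)$ is largest. There $u(i)-v(j)>-2\delta$, and since the cell is white, $u(i)-v(j)\geq2\delta$. Likewise, $u(i)-v(j)\leq-2\delta$ at a cell where $u(i)$ is smallest. By (G2), one step of a 4-path changes $u(i)-v(j)$ by less than $\delta$. So the path contains a black cell. This proves the Claim.

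Add a row $j=-1$ to the board, with $(0,-1)$ black and its other cells white. By the Claim, the enlarged board has no white 4-path from the left column to the right column. By Theorem \ref{chess}, it has a black 8-path from $(0,-1)$ to the top row. After its last visit to $(0,-1)$, this path moves to $(0,0)$ or to $(1,0)$. Hence the original board has a black 8-path from $(0,0)$ to some cell $(i,c)$.

Join consecutive cells of this 8-path by segments, and continue vertically from $(i,c)$ to $(i,c')$. Every point of the resulting path is within $m$ of a black cell in each coordinate. By (G2), the path lies in $U$.

(2) By (1), there is a path in $U$ from $(0,0)$ to the top side of $[0,N]^2$. By (1) applied to the reflected maps, there is a path in $U$ from $(N,N)$ to the left side. The first path joins the bottom side to the top side, and the second joins the right side to the left side. Therefore they meet.
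\end{proof}

We now define a zigzag. Put $Q=N+m$, $M=4Q+1$, and $a_i=\min(i,N)$. Let $\gamma\colon[0,M]\to[0,N]$ be the map that is linear between consecutive integers and satisfies
\begin{equation}\label{teeth}
\gamma(2i-2)=0,\qquad \gamma(2i-1)=a_i,\qquad \gamma(2i)=0
\end{equation}
for $1\leq i\leq Q$, together with
\begin{equation}\label{symm}
\gamma(M-x)=N-\gamma(x)\quad\text{for all } x\in[0,M].
\end{equation}
Since $a_i=N$ for $Q-m\leq i\leq Q$, it follows from \eqref{symm} that \eqref{teeth} holds for all $1\leq i\leq Q+m+1$. For these $i$ we call $[2i-2,2i]$ the \emph{$i$-th tooth}. Each half of it is mapped homeomorphically onto $[0,a_i]$. Note also that
\begin{equation}\label{slow}
\gamma(x)\leq x\quad\text{and}\quad N-\gamma(x)\leq M-x\quad\text{for all } x\in[0,M].
\end{equation}
Let
\[
\widehat U=\{(x,y)\in[0,M]^2\colon (\gamma(x),\gamma(y))\in U\}.
\]

\begin{lemma}\label{offset}
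For every integer $d$ with $1\leq d\leq m$ there is a path in $\widehat U$ from $(0,0)$ to $(M,M)$ each of whose points $(x,y)$ satisfies:
\begin{enumerate}
\item $0\leq y-x\leq 2d+2$;
\item $y-x\geq 2d-1$, unless $x=0$ or $y=M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a path \emph{admissible} if it lies in $\widehat U$ and satisfies (1) and (2).

\smallskip
\noindent{\bf Claim 1.} For $0\leq i\leq Q$ there is an admissible path from $(0,0)$ to $(2i,2i+2d)$.
\smallskip

For $i=0$, take the vertical segment. On it $\gamma(x)=0$ and $\gamma(y)\leq d\leq m$, so it lies in $\widehat U$ by (G1) and (G2).

Suppose that $1\leq i\leq Q$ and that we have reached $(2i-2,2i+2d-2)$. We make two moves.

In the first move, $y$ crosses the $(i+d)$-th tooth while $x$ stays in the left half of the $i$-th tooth. Since $a_i\leq a_{i+d}\leq a_i+m$, Lemma \ref{paths}(1) gives a path $\omega$ in $U\cap([0,a_i]\times[0,a_{i+d}])$ from $(0,0)$ to a point with second coordinate $a_{i+d}$. The map $\gamma\times\gamma$ sends each of the squares
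\[
[2i-2,2i-1]\times[2i+2d-2,2i+2d-1],\qquad [2i-2,2i-1]\times[2i+2d-1,2i+2d]
\]
homeomorphically onto $[0,a_i]\times[0,a_{i+d}]$. Lift $\omega$ to the first square, and lift the reverse of $\omega$ to the second. The two lifts join on the common side of the squares, and they bring us to $(2i-2,2i+2d)$.

In the second move, $x$ crosses the $i$-th tooth while $y$ stays in $[2i+2d-1,2i+2d]$. For this, take a path in $U\cap[0,a_i]^2$ from $(0,0)$ to a point with first coordinate $a_i$. Lift it with $x$ in the left half of the tooth, and lift its reverse with $x$ in the right half. We arrive at $(2i,2i+2d)$.

During both moves we have $2d-1\leq y-x\leq 2d+2$. This proves Claim 1.

\smallskip
\noindent{\bf Claim 2.} For $0\leq i\leq Q$ there is an admissible path from $(M,M)$ to $(M-2i-2d,M-2i)$.
\smallskip

Apply Claim 1 to the maps $u^*(x)=v(N-x)$ and $v^*(y)=u(N-y)$. Transform the resulting path by $(x,y)\mapsto(M-y,M-x)$. By \eqref{symm}, the transformed path lies in $\widehat U$. Conditions (1) and (2) are preserved by this transformation. This proves Claim 2.

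Claim 1 with $i=Q$ takes us from $(0,0)$ to $(2Q,2Q+2d)$. Claim 2 with $i=Q-d$ takes us from $(2Q+1,2Q+2d+1)$ to $(M,M)$. The map $\gamma$ sends both $[2Q,2Q+1]$ and $[2Q+2d,2Q+2d+1]$ increasingly onto $[0,N]$. So the path from Lemma \ref{paths}(2) lifts to the product of these two intervals. On this lift $2d-1\leq y-x\leq 2d+1$, and it joins the two pieces.
\end{proof}

\begin{example}
Let $N=3$ and $m=2$, so that $Q=5$ and $M=21$. The values of $\gamma$ at $0,1,\ldots,21$ are
\[
0,1,0,2,0,3,0,3,0,3,0,3,0,3,0,3,0,3,1,3,2,3.
\]
For $d=1$, the path of Lemma \ref{offset} passes through
\[
(0,0),(0,2),(2,4),\ldots,(10,12),(11,13),(13,15),\ldots,(19,21),(21,21).
\]
Its course between these points depends on $u$ and $v$, but it touches the diagonal only at its two ends.
\end{example}

\begin{proof}[Proof of Proposition \ref{tracks}]
Put $m=2n$. Let $G$ be the closure of a gap of $Z$. Identify $G$ affinely with $[0,N]$, where $N$ is so large that (G2) holds and
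\begin{equation}\label{far}
\text{every point of } D\cap G \text{ is farther than } n(2m+2) \text{ from both } 0 \text{ and } N.
\end{equation}
Condition (G1) holds because the endpoints of $G$ belong to $Z$. Let $\gamma\colon[0,M]\to[0,N]$ be the zigzag defined above.

Let $\omega^+$ be the path given by Lemma \ref{offset} for $d=1$. To get a second path $\omega^-$, apply Lemma \ref{offset} to $(v,u)$ with $d=m$, and exchange the coordinates. Both paths run in $\widehat U$ from $(0,0)$ to $(M,M)$. The first lies in $\{x\leq y\}$ and the second lies in $\{x\geq y\}$. Let $S_G$ be the union of their images.

Identifying $[0,M]$ affinely with $G$ as well, we view $\gamma$ as a map $G\to G$ that fixes the endpoints, and $S_G$ as a subset of $G^2$. Do this for every gap, let $\gamma$ be the identity on $Z$, and put
\[
S=\{(z,z)\colon z\in Z\}\cup\bigcup_G S_G.
\]
Then $\gamma$ is a $Z$-map, $S$ is compact, and (1) holds. To check (2) and (3), we use the coordinates $[0,M]$ on each $G$.

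\smallskip
(2) Suppose that $x_0,\ldots,x_k=x_0$ is a cycle in $S$ with $k\leq n$ and $\gamma(x_0)\in D$. Then $x_0$ lies in a gap, whose closure we call $G$. By \eqref{slow} and \eqref{far}, the point $x_0$ is farther than $n(2m+2)$ from both $0$ and $M$. A step of the cycle that starts in $(0,M)$ belongs to $S_G$, so it has length at most $2m+2$. Hence the whole cycle stays in $(0,M)$.

By Lemma \ref{offset}, each difference $x_{i+1}-x_i$ either lies in $[1,4]$ or is at most $-(2m-1)=-(4n-1)$. If all the differences are of the first kind, their sum is positive. Otherwise their sum is at most $4(n-1)-(4n-1)<0$. Both cases contradict $x_k=x_0$.

\smallskip
(3) Fix $G$. For $0<t\leq M$, define a loop $\lambda_t$ in $S_G$, based at $(0,0)$, as follows. Travel along $\omega^+$ until the second coordinate first equals $t$, and return the same way. Then travel along $\omega^-$ until the first coordinate first equals $t$, and return the same way. Because $\omega^+$ lies in $\{x\leq y\}$ and $\omega^-$ lies in $\{x\geq y\}$, both coordinates of $\lambda_t$ have range exactly $[0,t]$.

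Similarly, travel backwards from $(M,M)$ along $\omega^+$ until the first coordinate first equals $M-t$, and return. Then do the same along $\omega^-$ with the second coordinate. This gives a loop $\lambda'_t$ at $(M,M)$ both of whose coordinates have range $[M-t,M]$.

Take an integer $l>1/\epsilon$. Define $(\alpha,\beta)$ on $G$ to be a parametrization of the concatenation of
\[
\lambda_{M/l},\ \lambda_{2M/l},\ \ldots,\ \lambda_{M},\ \omega^+,\ \lambda'_{M},\ \ldots,\ \lambda'_{2M/l},\ \lambda'_{M/l}.
\]
Let $A$ be an initial interval of $G$, and let $j$ be the number of loops $\lambda_t$ completed on $A$. Then $\alpha(A)$ and $\beta(A)$ both contain $[0,jM/l]$, and both are contained in $[0,(j+1)M/l]$. Final intervals are treated in the same way, using the loops $\lambda'_t$. In the original metric of $I$, we get $d_H(\alpha(A),\beta(A))\leq 1/l$ for every initial or final interval $A$ of $G$.

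Do this for every gap, and let $\alpha$ and $\beta$ be the identity on $Z$. Then $\alpha,\beta$ are $Z$-maps, and $(\alpha,\beta)$ takes its values in $S$. If an interval $A\subseteq I$ meets $Z$, then each nonempty set $A\cap G$ is an initial or a final interval of $G$. Hence $d_H(\alpha(A),\beta(A))\leq1/l<\epsilon$.
\end{proof}

\appendix
\section{}

Here we prove Lemma \ref{fold}. The splitting into three closed sets used below is that of Krasinkiewicz and Minc \cite{KM}. For the technique of lifting through one fold at a time, see also Hoehn and Oversteegen \cite{HO}.

\begin{proof}[Proof of Lemma \ref{fold}]
Call a $Z$-map \emph{liftable} if it satisfies the conclusion of the lemma for all $r$ and $\epsilon$. A $Z$-map that is a homeomorphism is liftable. Uniform limits of liftable maps are liftable, and by uniform continuity so are compositions of liftable maps. So it is enough to consider piecewise linear $Z$-maps that are not constant on any nondegenerate interval.

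A \emph{lap} of such a map is a maximal interval on which it is monotone. A \emph{fold} is such a map with exactly three laps.

\smallskip
\noindent{\bf Claim 1.} Every such $Z$-map $\alpha$ is a composition of folds and a $Z$-map that is a homeomorphism.
\smallskip

Suppose that $\alpha$ is not monotone on the closure $G$ of some gap. The map $\alpha|G$ fixes the endpoints of $G$ and has values in $G$. So it has at least three laps. Moreover, the image of its first lap contains the image of the second, and the image of its last lap contains the image of the preceding one.

Among the laps of $\alpha|G$ other than the first and the last, choose one with the shortest image. This image is contained in the images of both neighboring laps. Let $J$ be the union of these three laps. Then $\alpha(J)$ is the interval between the values of $\alpha$ at the endpoints of $J$.

Let $\alpha_1$ be linear on $J$ and equal to $\alpha$ outside the interior of $J$. Let $\zeta$ be $(\alpha_1|J)^{-1}\alpha$ on $J$ and the identity elsewhere. Then $\alpha=\alpha_1\zeta$, the map $\zeta$ is a fold, and $\alpha_1$ is a $Z$-map with fewer laps than $\alpha$. Claim 1 follows by induction.

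\smallskip
\noindent{\bf Claim 2.} Every fold $\alpha$ is liftable.
\smallskip

Let $J_0,J_1,J_2$ be the laps of $\alpha$, from left to right. Their images are $[0,b]$, $[a,b]$, and $[a,1]$ for some $a<b$. The intervals $J_1$ and $[a,b]$ lie in the closure of one gap. Choose $a<a'<b'<b$ with $a'-a<\epsilon$ and $b-b'<\epsilon$.

Let $A$ be the union of those components of $\{r\leq b'\}$ that meet $\{r\leq a\}$. Let $B$ be the union of those components of $\{r\geq a'\}$ that meet $\{r\geq b\}$. Both sets are compact. A component of the first kind cannot contain one of the second kind, and cannot be contained in one. Since intersecting subcontinua of $Y$ are nested, we get $A\cap B=\emptyset$.

In a compact space, two closed sets that do not meet a common component are separated by a clopen set. So there is a relatively clopen $Y_0\subseteq\{r\leq b'\}$ that contains $A$ and misses $B$. For the same reason there is a relatively clopen $Y_2\subseteq\{r\geq a'\}$ that contains $B$ and misses $Y_0$. Let $Y_1$ be the closure of $Y\setminus(Y_0\cup Y_2)$. Then
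\[
r(Y_1)\subseteq[a,b],\qquad Y_0\cap Y_1\subseteq\{r=b'\},\qquad Y_1\cap Y_2\subseteq\{r=a'\}.
\]

Let $\sigma\colon I\to I$ be the identity outside $[a,b]$, equal to $a$ on $[a,a']$, equal to $b$ on $[b',b]$, and linear on $[a',b']$. Define
\[
r'=(\alpha|J_i)^{-1}\sigma r\quad\text{on } Y_i,\qquad i=0,1,2.
\]
These formulas agree on the overlaps, so $r'$ is continuous. We have $\alpha r'=\sigma r$, which is within $\epsilon$ of $r$.

Suppose that $r(x)=z\in Z$. Then either $z\leq a$, $x\in Y_0$, and $z\in J_0$, or else $z\geq b$, $x\in Y_2$, and $z\in J_2$. In both cases $r'(x)=z$. This proves Claim 2 and the lemma.
\end{proof}

\end{document}
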